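\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcounter{example}
\newenvironment{example}
{\refstepcounter{example}\par\vspace{10pt}\textit{Example \arabic{example}:}}
{\hfill$\Diamond$\par}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\ent}{\mathcal{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\lspan}[1]{\langle #1\rangle}
\newcommand{\net}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Clo}{\underline{C}}
\newcommand{\Cup}{\overline{C}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bA}{\mathbf{A}}

\begin{document}
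\title{Uncomputability of the Asymptotic Capacity of\\ Linear Operator Channels Induced by Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A network that uses random linear network coding acts from end to end as a linear operator channel (LOC). The Shannon capacity of this channel is studied for acyclic networks with one source and one destination, when the field is fixed and the batch size and the packet length grow in proportion. If the destination knows the transfer matrix, the normalized capacity is given by a minimum cut. It is shown that without this knowledge the normalized capacity is uncomputable: over every finite field, no algorithm approximates it to a prescribed accuracy. The only impairment needed is independent loss of packets broadcast by the source. Consequently, this capacity has no computable single-letter formula, and no computable sequence of upper bounds converges to it for all networks. The proof combines networks whose capacities measure the ranks of the input, a rank test for monomial matrices, and the undecidability theorem behind the refutation of the Aldous--Lyons conjecture. For networks of lossless point-to-point links, comparing the normalized capacity with a given integer is shown to be undecidable. For a fixed packet length, the capacity is shown to be hard to approximate within a nearly linear factor.
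\end{abstract}

\section{Introduction}

Let $\F$ be a finite field of order $q$. A linear operator channel (LOC) maps an input $X\in\F^{T\times M}$ to the output
\begin{equation}\label{eq:loc}
Y=XH,
\end{equation}
where the \emph{transfer matrix} $H\in\F^{M\times N}$ is random, independent of $X$, and drawn afresh for each use. Both ends know the law of $H$, and neither sees its realization. The Shannon capacity is $C(H,T)=\max_{p_X}I(X;Y)$. All logarithms in this paper have base $q$.

Equation \eqref{eq:loc} describes one batch of packets crossing a network whose relays send random linear combinations of what they receive \cite{ho,lun}. The columns of $X$ are the $M$ packets of the source, and each has $T$ symbols. A destination that knows $H$ can receive $T\E[\rank(H)]$ symbols per batch. For large batches this quantity is determined by a minimum cut, even in the presence of broadcast links and packet loss \cite{lun,dana}. A destination that does not know $H$ must pay for its ignorance, for instance with packet headers or with the subspace codes of Koetter and Kschischang \cite{kk}. The cost is a constant fraction of the rate when $T$ and $M$ are comparable.

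The capacity is well understood when $H$ is highly symmetric. Silva \textit{et al.} \cite{skk} treated uniform invertible matrices, Siavoshani \textit{et al.} \cite{siav} treated uniform matrices, and N\'obrega \textit{et al.} \cite{nobrega} treated matrices that are uniform given their rank. A standard way to obtain closed formulas is to fix $q$ and let all matrix dimensions grow in proportion. This has been carried out for symmetric models even with additive errors \cite{mu,skk,bc}.

Yang, Ho, Meng and Yang \cite{yang} observed that actual networks often produce transfer matrices without such symmetry, and they posed the capacity problem for general $H$. They reduced it to an optimization over distributions on row spaces, showed that subspace coding can be suboptimal, and gave upper and lower bounds. In the proportional regime, however, the optimization has $q^{\Theta(M^2)}$ variables, and the gap between the bounds can have the same order as the capacity. The question that motivates the model therefore remains: given a network, what is its capacity when the transfer matrix is unknown? In particular, is there a counterpart of the max-flow min-cut theorem?

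In this paper, we show that there is no computable counterpart. Fix a network, multiply the number of packets on each link by $n$, and let the packets have $\tau n$ symbols. Each $n$ gives a LOC whose capacity can be computed in finite time and is $O(n^2)$. Our main result is that the limiting value of this capacity divided by $n^2$ cannot be approximated by any algorithm (Theorem~\ref{the:main} and Corollary~\ref{cor:main}). This holds over every finite field, and for both the lower and the upper limit.

We first construct networks that measure ranks. The source sends several lists of packets, and we prescribe any integer combination of the expected ranks of unions of these lists and of their randomly erased versions. Up to a known constant and a controlled error, the capacity of the network is a large multiple of the maximum of this combination (Theorem~\ref{the:bounds}).

We then show that packet loss allows such a combination to recognize permutations. A random half of the rows and a random half of the columns of a matrix retain, on average, at least a quarter of its rank. Near equality forces the matrix to be close in rank to one with at most one nonzero entry in each row and column (Theorem~\ref{the:mono}). An optimal input can thus be forced to describe permutations with prescribed local behavior (Theorem~\ref{the:sys}). The optimization problem for such permutations is uncomputable by the work of Bowen, Chapman, Lubotzky and Vidick \cite{bclv} and of Bowen, Chapman and Vidick \cite{bcv}, which builds on $\mathrm{MIP}^*=\mathrm{RE}$ \cite{mip}.

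Two further results need no packet loss. For lossless point-to-point networks, it is undecidable whether the limiting capacity reaches a given integer, and the answer can depend on the characteristic of $\F$ (Theorem~\ref{the:lossless}). For every fixed $q$ and $T$, the capacity itself is hard to approximate within a factor $(M+N)^{1-\epsilon}$ (Theorem~\ref{the:hard}).

Undecidability is known elsewhere in information theory. Li \cite{li} proved it for exact solvability of networks with many sessions, and K\"uhne and Yashfe \cite{ky} proved it for approximate representability of matroids by subspaces. These are decision problems, and their undecidability does not exclude numerical approximation of a capacity. Elkouss and P\'erez-Garc\'ia \cite{epg} proved that capacity cannot be approximated for channels with memory. Our setting has a single session, independent batches, and no relay operations to optimize.

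Some of our tools have precedents. Matroids and entropy vectors were encoded in networks with many sessions in \cite{dfz,cg}. We encode composition of maps by the von Staudt construction, as in \cite{ky}. The proof of Theorem~\ref{the:mono} differentiates an expected rank, as in EXIT analysis \cite{exit}, and reveals a small random set of coordinates, as in \cite{pin}.

The paper is arranged as follows. Section~\ref{sec:pre} defines the network model and states the theorem on permutations that we use. Section~\ref{sec:net} bounds the capacity of rank-measuring networks, and Section~\ref{sec:loss} studies ranks under packet loss. The consequences for computability are derived in Section~\ref{sec:comp}, and Section~\ref{sec:con} discusses their scope.

\section{Preliminaries}\label{sec:pre}

\subsection{Subspaces and Random Matrices}

We write $[n]=\{1,\ldots,n\}$, $\ent$ for entropy, and $\lspan{\bW}$ for the column space of a matrix $\bW$. For subspaces $V$ and $Z$, let $d(V|Z)=\dim(V+Z)-\dim Z$.

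\begin{lemma}\label{lem:basic}
The following statements hold.
\begin{enumerate}
\item A random subspace $V$ of a $t$-dimensional space satisfies
\[
\ent(V)\le \E[\dim V\,(t-\dim V)]+\log(4(t+1)).
\]
If $V$ is uniform among the subspaces of dimension $a$, then $\ent(V)\ge a(t-a)$.
\item A uniform $a\times b$ matrix has expected rank at least $\min\{a,b\}-1$. It fails to have full rank with probability at most $q^{-|a-b|}$.
\item If $Z$ is a subspace of $\F^T$ and $\bW$ is a uniform $T\times L$ matrix with $L+\dim Z\le T$, then $\E[\dim(\lspan{\bW}\cap Z)]\le 1$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
The number of $a$-dimensional subspaces lies between $q^{a(t-a)}$ and $4q^{a(t-a)}$ \cite{kk}, which gives 1). For 2), let $a\le b$. The left kernel contains at most $q^{a-b}$ nonzero vectors on average. Markov's inequality gives the probability bound. By Jensen's inequality, the expected dimension of this kernel is at most $\log 2\le1$. For 3), apply 2) to the image of $\bW$ in $\F^T/Z$.
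\end{IEEEproof}

\subsection{LOCs Induced by Networks}

\begin{definition}
A \emph{network} $\net$ has a source $s$, a destination $t$, finitely many relays, and finitely many links that form no directed cycle. A link has a tail, one or more heads, a positive integer \emph{rate}, and a rational loss probability for each head. A link with one head is \emph{point-to-point}.
\end{definition}

At \emph{scale} $n$, a link of rate $\kappa$ carries $\kappa n$ packets per batch. Losses are independent over all packets and heads, and a lost packet is replaced by zero. The source chooses its packets freely. The relays act in topological order, and each packet sent by a relay is an independent uniform linear combination of all packets it has received. We say that a relay \emph{holds} the span of those packets, so it sends independent uniform vectors from the subspace that it holds.

The packets received by $t$ are given by \eqref{eq:loc} for a random matrix $H_n$. For a positive integer $\tau$, define the lower and upper \emph{asymptotic capacities}
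\[
\Clo(\net,\tau)=\liminf_{n\to\infty}\frac{C(H_n,\tau n)}{n^2},\qquad
\Cup(\net,\tau)=\limsup_{n\to\infty}\frac{C(H_n,\tau n)}{n^2}.
\]

\begin{example}
Let $\net$ be a path of two lossless links of rate $\kappa$, and let $\tau\ge2\kappa$. The law of $Y$ depends only on $\lspan X$, so $I(X;Y)\le\ent(\lspan X)$. A uniform input gives $\ent(Y)\ge T(\kappa n-1)$ and $\ent(Y|X)\le(\kappa n)^2$. By Lemma~\ref{lem:basic}, both asymptotic capacities equal $\kappa(\tau-\kappa)$, which is the rate obtained with packet headers.
\end{example}

\subsection{Subgroup Tests}

\begin{definition}[\cite{bclv}]
A \emph{subgroup test} consists of a finitely generated free group and a finite list of \emph{challenges} with positive rational probabilities. A challenge specifies a finite set $\mathcal{J}$ of group elements and a family of accepted subsets of $\mathcal{J}$. Given an action of the group on a finite set, a point $x$ \emph{passes} the challenge if $\Stab(x)\cap\mathcal{J}$ is accepted. The \emph{sofic value} of the test is the supremum, over all finite actions, of the probability that a uniform point passes a random challenge.
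\end{definition}

The following theorem is the only deep external result needed for our main theorem.

\begin{theorem}[\cite{bclv,bcv}]\label{the:al}
There is an algorithm that maps each Turing machine to a subgroup test whose sofic value is $1$ if the machine halts, and is strictly less than $1$ otherwise.
\end{theorem}

\section{Capacity of Rank-Measuring Networks}\label{sec:net}

\subsection{Rank Functionals}

A \emph{configuration of size $n$} consists of $m$ lists, each containing $n$ vectors from a common vector space over $\F$. Let $U_i$ be the span of list $i$. Erase each vector independently with probability $1/2$, and let $U_{\bar i}$ be the span of the survivors in list $i$. For a set $S$ of barred and unbarred indices, put
\[
U_S=\sum_{j\in S}U_j,\qquad r(S)=\dim U_S.
\]
Let $\Omega=U_1+\cdots+U_m$ and $\omega=\dim\Omega$. Then $r(S)\le\omega\le mn$, and $\Omega$ does not depend on the erasures.

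\begin{definition}
A \emph{rank functional} is specified by $m$, an index set $\cR$ with $[m]\subseteq\cR\subseteq[m]\cup\{\bar1,\ldots,\bar m\}$, and finite multisets $\cP$ and $\cQ$ of subsets of $\cR$. Its value on a configuration is
\[
\Lambda=\sum_{S\in\cP}\E[r(S)]-\sum_{S\in\cQ}\E[r(S)].
\]
\end{definition}

Let $\Lambda_n$ be the maximum of $\Lambda$ over configurations of size $n$. Ranks add when two configurations are placed in complementary spaces and their lists are concatenated. Hence $\Lambda_n$ is superadditive, and Fekete's lemma gives
\begin{equation}\label{eq:lambda}
\lambda\triangleq\lim_{n\to\infty}\Lambda_n/n=\sup_n\Lambda_n/n.
\end{equation}

\subsection{Construction of the Network}

Fix a rank functional and an integer $K\ge m$, and let $\tau=3K$. Call a lossless point-to-point link of rate $\tau+1$ \emph{wide}. With high probability, the packets on a wide link span the subspace held by its tail. Thus wide links can deliver to one relay the sum of the subspaces held by several others. The network $\net_K$ has the following parts (see Fig.~\ref{fig:units}).

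\begin{enumerate}
\item \emph{Control links.} The source has $m$ links of rate $1$, whose packets form a configuration. Link $i$ reaches a relay $i$ without loss. If $\bar i\in\cR$, it also reaches a relay $\bar i$ with loss probability $1/2$. A further relay collects $\Omega$ over wide links and has a wide link to $t$.
\item \emph{Masking units.} There is one unit for each $S\in\cQ$, and there are three more with $S=\cR$. The unit has one relay. It receives a subspace $W$ from the source over a link of rate $K$, collects $U_S$ over wide links, and sends to $t$ over a link of rate $K$.
\item \emph{Tagging units.} There is one unit for each $S\in\cP$. The source sends a subspace $A$ to one relay at rate $m$, and a subspace $W$ to a second relay at rate $K$. A third relay collects $A+U_S$ over wide links and sends at rate $m$ to a fourth relay, whose subspace we call $B$. Two more relays collect $W+A$ and $W+B$ over wide links. The relays holding $A$, $B$, $W+A$ and $W+B$ have wide links to $t$.
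\end{enumerate}
Every unit has its own links from the source. All links other than the control links are lossless and point-to-point.

\begin{figure}
\centering
\begin{tikzpicture}[>=stealth,v/.style={draw,rounded corners,inner sep=3pt},o/.style={v,fill=gray!25}]
\node[v] (u) at (0,0) {$U_S$};
\node (s) at (0,1.4) {$s$};
\node[v] (w) at (1.8,0.7) {$W+U_S$};
\node (t) at (3.7,0.7) {$t$};
\draw[->] (s)--node[above]{$K$}(w);
\draw[->,very thick] (u)--(w);
\draw[->] (w)--node[above]{$K$}(t);
\node (s2) at (5.2,1.4) {$s$};
\node[v] (W) at (6.7,2.1) {$W$};
\node[o] (A) at (6.7,0.7) {$A$};
\node[v] (U) at (6.7,-0.5) {$U_S$};
\node[v] (AU) at (8.7,-0.1) {$A+U_S$};
\node[o] (B) at (11,-0.1) {$B$};
\node[o] (WA) at (8.7,1.2) {$W+A$};
\node[o] (WB) at (11,2.1) {$W+B$};
\draw[->] (s2)--node[above]{$K$}(W);
\draw[->] (s2)--node[below]{$m$}(A);
\draw[->] (AU)--node[above]{$m$}(B);
\foreach \x/\y in {A/AU,U/AU,A/WA,W/WA,W/WB,B/WB} \draw[->,very thick] (\x)--(\y);
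\end{tikzpicture}
\caption{A masking unit (left) and a tagging unit (right). Thick arrows are wide links, and thin arrows are labeled with their rates. Shaded relays have wide links to $t$.}
\label{fig:units}
\end{figure}

The two kinds of unit have opposite effects. In a masking unit, $U_S$ acts as noise, and each of its dimensions hides $Kn$ symbols of $W$. In a tagging unit, the destination learns $W$ modulo $A\cap B$. Each dimension of $U_S$ removes one dimension from this intersection and so reveals $Kn$ more symbols. The three extra masking units cancel the term $T\omega$ in the information carried by $\Omega$ itself.

\subsection{Upper and Lower Bounds on the Capacity}

Define
\[
\Gamma_K=2K^2(|\cP|+|\cQ|+3)+|\cP|\,m(2K-m),\qquad
\Theta=\sum_{S\in\cP}\E[r(S)(\omega-r(S))].
\]
In this subsection and in Appendix~\ref{app:claims}, implied constants depend only on $\net_K$.

\begin{theorem}\label{the:bounds}
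The LOC induced by $\net_K$ at scale $n$ satisfies
\begin{align}
C(H_n,3Kn)&\ge\Gamma_Kn^2+\max\,(Kn\Lambda-\omega^2)-O(n),\label{eq:lower}\\
C(H_n,3Kn)&\le\Gamma_Kn^2+\max\,(Kn\Lambda-\omega^2+\Theta)+O(n),\label{eq:upper}
\end{align}
where the maxima are over configurations of size $n$.
\end{theorem}
\begin{IEEEproof}
Write $k=mn$ and $L=Kn$, so that $k\le L$ and $T=3L$.

We first idealize the wide links by drawing their packets conditioned on spanning the subspace held by the tail. By Lemma~\ref{lem:basic}, the true output $Y$ and the ideal output $Y'$ can be coupled so that they differ with probability $O(q^{-n})$ for every input. The logarithm of the size of the output alphabet is $O(n^2)$, so Fano's inequality gives
\[
|I(X;Y)-I(X;Y')|\le\max\{\ent(Y|Y'),\ent(Y'|Y)\}=O(1).
\]
In the ideal network, the packets on a wide link into $t$ determine their span, and given that span they are independent of everything else. We may therefore take the output $Y$ to consist of $\Omega$ and one component $Y_u$ for each unit $u$. For a masking unit, $Y_u$ is a list of $L$ independent uniform vectors in $W+U_S$. For a tagging unit, $Y_u=(A,B,W+A,W+B)$.

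Let $\xi$ be the pattern of losses. It is independent of $X$ and has entropy at most $mn$, so
\[
I(X;Y|\xi)-mn\le I(X;Y)\le I(X;Y|\xi).
\]
It thus suffices to bound $I(X;Y|\xi)$.

Let $X_0$ be the packets on the control links, and let $X_u$ be the packets that the source sends to unit $u$. Call an input distribution \emph{standard} if $X_0$ is the image of a fixed configuration under a uniform injective linear map from its span into $\F^T$, and all other source packets are uniform and independent of one another and of $X_0$. The next two claims are proved in Appendix~\ref{app:claims}.

\begin{claim}\label{cl:mask}
Let $u$ be a masking unit for $S$, and put $F_u=2L^2-L\E[r(S)]$. Every input distribution satisfies $I(X;Y_u|\Omega,\xi)\le F_u+O(n)$. A standard one satisfies $I(X_u;Y_u|X_0,\xi)\ge F_u-O(n)$.
\end{claim}

\begin{claim}\label{cl:tag}
Let $u$ be a tagging unit for $S$, and put $F_u=2L^2+k(2L-k)+L\E[r(S)]$. Every input distribution satisfies
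\[
I(X;Y_u|\Omega,\xi)\le F_u+\E[r(S)(\omega-r(S))]+O(n).
\]
A standard one satisfies $I(X_u;Y_u|X_0,\xi)\ge F_u-O(n)$.
\end{claim}

The three extra masking units contribute $-3L\E[\omega]=-T\E[\omega]$ to the rank terms of $\sum_uF_u$. Therefore
\begin{equation}\label{eq:sum}
\E[\omega(T-\omega)]+\sum_uF_u=\Gamma_Kn^2+\E[L\Lambda-\omega^2],
\end{equation}
where $\Lambda$ is evaluated on $X_0$.

Given $(X,\xi)$, the subspace $\Omega$ is fixed and the components $Y_u$ are independent. Hence, for every input distribution,
\[
I(X;Y|\xi)\le\ent(\Omega)+\sum_uI(X;Y_u|\Omega,\xi).
\]
Lemma~\ref{lem:basic}, the two claims and \eqref{eq:sum} now give \eqref{eq:upper}.

For a standard input, the parts $X_0$ and $X_u$ are independent, and the chain rule gives
\[
I(X;Y|\xi)\ge\ent(\Omega)+\sum_uI(X_u;Y_u|X_0,\xi).
\]
Here $\Omega$ is uniform among the subspaces of dimension $\omega$, so $\ent(\Omega)\ge\omega(T-\omega)$. Choosing the best configuration gives \eqref{eq:lower}.
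\end{IEEEproof}

Since $\omega^2\le m^2n^2$ and $\Theta\le|\cP|m^2n^2$, the theorem implies
\begin{equation}\label{eq:sandwich}
\Gamma_K+K\lambda-m^2\le\Clo(\net_K,3K)\le\Cup(\net_K,3K)\le\Gamma_K+K\lambda+|\cP|m^2.
\end{equation}
The error terms do not grow with $K$. Approximate values of the asymptotic capacities therefore determine $\lambda$ to any accuracy.

\section{Rank Functionals under Packet Loss}\label{sec:loss}

\subsection{A Rank Test for Monomial Matrices}

Call a matrix \emph{partial monomial} if it has at most one nonzero entry in each row and each column. For $P\in\F^{n\times n}$, let $P[I,J]$ be the submatrix with row set $I$ and column set $J$. Define
\[
\delta(P)=4\E[\rank(P[I,J])]-\rank(P),
\]
where $I$ and $J$ are independent uniform subsets of $[n]$. A partial monomial matrix has $\delta(P)=0$. The next theorem is a converse whose constants depend on neither $n$ nor $\F$.

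\begin{theorem}\label{the:mono}
If $\epsilon>0$ and $\delta(P)\le\epsilon n$, then there is a partial monomial matrix $P^*$ with
\[
\rank(P-P^*)\le156\,\epsilon^{1/3}n.
\]
\end{theorem}
\begin{IEEEproof}
Put $\eta=\epsilon^{1/3}$. We may assume $\eta\le1/4$, since otherwise $P^*=0$ works. Let $p_1,\ldots,p_n$ be the columns of $P$, let $e_1,\ldots,e_n$ be the unit vectors, and let $\rho=\rank(P)/n$. We look for a small subspace modulo which almost every column is a multiple of a unit vector.

Select each $e_i$ with probability $x$ and each $p_j$ with probability $y$, all independently, and let $Z$ be the span of the selected vectors. Define the polynomial $\Phi(x,y)=\E[\dim Z]/n$. Call two of the $2n$ vectors \emph{parallel} if they are nonzero and proportional modulo $Z$. Let
\begin{itemize}
\item $n_p$ be the number of $j$ with $p_j\notin Z$;
\item $n_{ep}$ be the number of pairs $(i,j)$ with $e_i$ parallel to $p_j$;
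\item $n_{ee}$ be the number of ordered pairs $i\ne i'$ with $e_i$ parallel to $e_{i'}$;
\item $n_{pp}$ be the number of ordered pairs $j\ne j'$ with $p_j$ parallel to $p_{j'}$.
\end{itemize}
The first difference of $\dim Z$ with respect to selecting one vector is $1$ if that vector is outside the span of the other selected vectors, and is $0$ otherwise. The mixed second difference for two vectors is $-1$ if they are nonzero and proportional modulo the span of the other selected vectors, and is $0$ otherwise. A selected vector is zero modulo $Z$. Hence
\begin{equation}\label{eq:deriv}
\begin{aligned}
\E[n_p]&=n(1-y)\Phi_y,&\E[n_{ep}]&=-n(1-x)(1-y)\Phi_{xy},\\
\E[n_{ee}]&=-n(1-x)^2\Phi_{xx},&\E[n_{pp}]&=-n(1-y)^2\Phi_{yy},
\end{aligned}
\end{equation}
where subscripts on $\Phi$ denote partial derivatives. In particular, all second derivatives are nonpositive.

Let $g(x,y)=\Phi(x,y)-x-\rho(1-x)y$. This function is concave in each variable separately and vanishes at the four corners of $[0,1]^2$, so $g\ge0$. If $I$ and $J$ are the selected index sets, then $\dim Z=|I|+\rank(P[[n]\setminus I,J])$. Therefore $g(\frac12,\frac12)=\delta(P)/(4n)$. A nonnegative concave function on $[0,1]$ is at most twice its value at $1/2$. Using this in each variable gives
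\begin{equation}\label{eq:g}
0\le g(x,y)\le\epsilon\qquad\text{on }[0,1]^2.
\end{equation}

Now choose $(x,y)$ uniformly from $[\eta,2\eta]^2$. Integration and \eqref{eq:g} give
\[
\E[\Phi_y]\le\rho+\epsilon/\eta\le\rho+\eta,\qquad
\E[-\Phi_{xy}]\ge\rho-2\epsilon/\eta^2=\rho-2\eta.
\]
By concavity and \eqref{eq:g}, $g_x(\eta,y)\le\epsilon/\eta$ and $g_x(2\eta,y)\ge-\epsilon/\eta$. Thus $\E[-\Phi_{xx}]\le2\epsilon/\eta^2=2\eta$, and in the same way $\E[-\Phi_{yy}]\le2\eta$.

Call a column \emph{bad} if it is outside $Z$ and parallel to no unit vector. Let $n_0$ be the number of bad columns. A parallel class with $a\ge1$ unit vectors and $b\ge1$ columns satisfies $ab-a(a-1)-b(b-1)\le1$. So there are at least $n_{ep}-n_{ee}-n_{pp}$ such classes. Each contains a column that is outside $Z$ and is not bad, whence
\[
n_0\le n_p-n_{ep}+n_{ee}+n_{pp}.
\]
Since $(1-x)(1-y)\ge1-4\eta\ge0$, it follows from \eqref{eq:deriv} that
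\[
\E[n_0]/n\le\rho+\eta-(1-4\eta)(\rho-2\eta)+4\eta\le11\eta.
\]
Also $\E[\dim Z]\le3\eta n$. Fix an outcome with $n_0+\dim Z\le14\eta n$.

Form $P'$ as follows. Replace each column that is parallel to some $e_i$ by the multiple of $e_i$ congruent to it modulo $Z$, and replace all other columns by zero. The columns of $P-P'$ lie in the span of $Z$ and the bad columns. Hence $\rank(P-P')\le14\eta n$, and
\[
\delta(P')\le\delta(P)+5\rank(P-P')\le71\eta n.
\]
The rows of $P'$ have disjoint supports, so the rank of a submatrix is the number of its nonzero rows. A row with $a\ge1$ nonzero entries therefore contributes $1-2^{1-a}$ to $\delta(P')$. It follows that at most $142\eta n$ rows have two or more nonzero entries. Setting these rows to zero gives $P^*$.
\end{IEEEproof}

\subsection{Composition Systems}

The support of a partial monomial matrix is the graph of a \emph{partial injection} of $[n]$, that is, an injective map from a subset of $[n]$ into $[n]$. We restate subgroup tests in terms of such maps.

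\begin{definition}
A \emph{composition system} consists of a finite set of variables that includes $0$ and $1$, a set of triples of variables, and a family of sets of variables called \emph{covers}. An \emph{assignment} gives each variable $a$ a partial injection $f_a$ of $[n]$. A point $x\in[n]$ is \emph{satisfied} if
\begin{enumerate}
\item $f_1(x)=x$ and $f_0(x)$ is undefined;
\item for each triple $(a,b,c)$, the values $f_b(f_a(x))$ and $f_c(x)$ are equal or are both undefined;
\item each cover contains a variable $a$ such that $x$ is in the image of $f_a$.
\end{enumerate}
The system is \emph{asymptotically solvable} if assignments can satisfy fractions of points arbitrarily close to $1$.
\end{definition}

For sequences of partial injections of $[n]$, write $f\approx f'$ if the fraction of points at which they disagree tends to zero. By injectivity, this relation is preserved under composition.

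\begin{lemma}\label{lem:test}
From a subgroup test one can compute a composition system that is asymptotically solvable if and only if the test has sofic value $1$.
\end{lemma}
\begin{IEEEproof}
The construction is given in Appendix~\ref{app:test}.
\end{IEEEproof}

\subsection{Encoding a System by Ranks}

\begin{theorem}\label{the:sys}
From a composition system one can compute a rank functional and an integer $\beta$ such that, over every finite field, $\lambda\le\beta$, with equality if and only if the system is asymptotically solvable.
\end{theorem}
\begin{IEEEproof}
Add the cover $\{1\}$ and the triples $(1,a,a)$ and $(a,1,a)$ for every variable $a$. This does not affect asymptotic solvability.

We use three lists, called \emph{frames}, with spans $V_1,V_2,V_3$. Let $\bar V_i$ be the span of the surviving vectors of frame $i$. For each variable $a$ and each $ij\in\{12,23,13\}$ we use one more list, with span $G^a_{ij}$. Erasures in these further lists play no role. Consider the following \emph{defects}:
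\begin{align}
&3n-\dim(V_1+V_2+V_3),\label{d:frame}\\
&d(G|V_i+V_j),\qquad 2n-\dim(G+V_j),\label{d:graph}\\
&4\E[d(\bar V_i|G+\bar V_j)]-d(V_i|G)+n-d(V_j|G),\label{d:mono}\\
&d(G^c_{13}|G^a_{12}+G^b_{23}),\label{d:comp}\\
&d\Big(V_j\,\Big|\,V_i+\sum_{a\in\mathcal K}G^a_{ij}\Big),\label{d:cover}\\
&d(V_1|G^0_{12}).\label{d:zero}
\end{align}
We include \eqref{d:graph} and \eqref{d:mono} for every $G=G^a_{ij}$, \eqref{d:comp} for every triple $(a,b,c)$, and \eqref{d:cover} for every cover $\mathcal K$ and $ij\in\{12,23\}$. The sum $\Delta$ of all defects is an integer combination of $n$ and expected ranks. Define $\beta$ and $\Lambda$ by $\Delta=\beta n-\Lambda$.

Every defect is nonnegative. This needs proof only for \eqref{d:mono}. The lost part of a frame has the same law as its surviving part, and the two parts together span the frame. Writing $V_j'$ for the span of the lost vectors of frame $j$, we get
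\[
4\E[d(\bar V_i|G+\bar V_j)]\ge2\E[d(V_i|G+\bar V_j)]
=\E[d(V_i|G+\bar V_j)+d(V_i|G+V'_j)].
\]
Modulo $G$, the intersection of $\bar V_j$ and $V_j'$ has dimension at most $n-d(V_j|G)$. This intersection contains the kernel of the map from $V_i$ to the direct sum of the two quotients. So the last expression is at least $d(V_i|G)-n+d(V_j|G)$, as required. Hence $\lambda\le\beta$.

Call a configuration \emph{exact} if the $3n$ frame vectors are linearly independent and
\[
G^a_{ij}=\{v-P^a_{ij}v:v\in V_i\}
\]
for linear maps $P^a_{ij}:V_i\to V_j$. We regard these maps as matrices, with the frames as bases. In an exact configuration, \eqref{d:frame} and \eqref{d:graph} vanish. Reduction modulo $G^a_{ij}$ identifies $v\in V_i$ with $P^a_{ij}v$, so the defects \eqref{d:mono}--\eqref{d:zero} equal, in order,
\begin{equation}\label{eq:exact}
\delta(P^a_{ij}),\quad
\rank(P^c_{13}-P^b_{23}P^a_{12}),\quad
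n-\dim\sum_{a\in\mathcal K}\im P^a_{ij},\quad
\rank(P^0_{12}).
\end{equation}

Suppose that the system is asymptotically solvable. Given an assignment, let each $P^a_{ij}$ be the zero-one matrix of $f_a$. The first quantity in \eqref{eq:exact} is zero, and each of the others is at most the number of unsatisfied points. So $\Delta/n$ can be arbitrarily small, and \eqref{eq:lambda} gives $\lambda=\beta$.

Conversely, suppose that $\lambda=\beta$. There are then configurations of size $n\to\infty$ in which every defect is $o(n)$. We modify them in two steps, each of which changes every defect by $o(n)$.

First, we make the configurations exact. By \eqref{d:frame}, replacing $o(n)$ frame vectors with new vectors makes the frames independent. Consider $G=G^a_{ij}$. By \eqref{d:graph}, the subspace $G\cap(V_i+V_j)$ has codimension $o(n)$ in $G$, and its projection to $V_i$ along $V_j$ has dimension $n-o(n)$. Choose a subspace of it that projects isomorphically onto this image. The chosen subspace has the form $\{v-Pv\}$ for a linear map $P$ defined on the image. Extend $P$ to $V_i$ and replace $G$ by $\{v-Pv:v\in V_i\}$. Since $\dim G\le n$, the old and the new space share a subspace of codimension $o(n)$ in both.

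Second, we now have $\delta(P^a_{ij})=o(n)$ by \eqref{eq:exact}. Theorem~\ref{the:mono} lets us make every $P^a_{ij}$ partial monomial by a change of rank $o(n)$. Let $f^a_{ij}$ be the corresponding partial injection.

A product of partial monomial matrices is partial monomial. The difference of two such matrices has at most two nonzero entries in each row and column. A greedy choice finds at least a third of its nonzero columns with disjoint supports, so its rank is at least a third of the number of nonzero columns. Hence \eqref{eq:exact} gives
\begin{equation}\label{eq:approx}
f^b_{23}\circ f^a_{12}\approx f^c_{13}\qquad\text{for every triple }(a,b,c).
\end{equation}
The cover $\{1\}$ shows that $f^1_{12}$ and $f^1_{23}$ are defined on $n-o(n)$ points. After renumbering the vectors of frames $2$ and $3$, both maps agree with the identity on their domains. The triples $(1,a,a)$ and $(a,1,a)$ in \eqref{eq:approx} then give $f^a_{12}\approx f^a_{23}\approx f^a_{13}$.

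Put $f_a=f^a_{12}$. The conditions on $f_1$ and on the triples hold at all but $o(n)$ points. So do the conditions on the covers and on $f_0$, because the last two quantities in \eqref{eq:exact} count the points at which they fail. The system is therefore asymptotically solvable.
\end{IEEEproof}

\section{Computability of the Capacity}\label{sec:comp}

\subsection{Networks with Packet Loss}

We now prove the main theorem. It says that no sound procedure can certify all upper bounds on the asymptotic capacity, even when it is asked only about bounds that hold with a large margin.

\begin{theorem}\label{the:main}
Fix a finite field $\F$ and a constant $D>0$. There is no algorithm that, given a network $\net$ and integers $\tau\ge1$ and $R$,
\begin{enumerate}
\item halts whenever $\Cup(\net,\tau)\le R-D$; and
\item runs forever whenever $\Clo(\net,\tau)\ge R$.
\end{enumerate}
This remains true when every link either is lossless and point-to-point, or goes from the source to two relays with loss probabilities $0$ and $1/2$.
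\end{theorem}
\begin{IEEEproof}
Suppose that such an algorithm exists. Given a Turing machine, apply Theorem~\ref{the:al}, Lemma~\ref{lem:test} and Theorem~\ref{the:sys}. We obtain a rank functional and an integer $\beta$ such that $\lambda=\beta$ if the machine halts, and $\lambda<\beta$ otherwise. For $K\ge m$, put $R_K=\Gamma_K+K\beta-m^2$. Run the algorithm on all inputs $(\net_K,3K,R_K)$ by interleaving the runs. These networks have only links of the two stated kinds.

If the machine halts, \eqref{eq:sandwich} gives $\Clo(\net_K,3K)\ge R_K$ for every $K$, so no run halts. If the machine does not halt, \eqref{eq:sandwich} gives
\[
\Cup(\net_K,3K)\le R_K-K(\beta-\lambda)+(|\cP|+1)m^2,
\]
which is at most $R_K-D$ for large $K$, so some run halts. The set of machines that do not halt would thus be recursively enumerable, which is false.
\end{IEEEproof}

\begin{corollary}\label{cor:main}
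Over any fixed finite field, no algorithm performs any one of the following tasks for all $(\net,\tau)$:
\begin{enumerate}
\item output a rational number within a fixed additive constant of the interval $[\Clo,\Cup]$;
\item list rational upper bounds on $\Clo$ whose infimum is at most $\Cup$;
\item output a scale $n$ at which $C(H_n,\tau n)/n^2$ is within $1$ of the interval $[\Clo,\Cup]$.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
For 1), let the integer $a$ bound the error, and halt if the output is less than $R-a$. This contradicts Theorem~\ref{the:main} with $D=2a+1$. For 2), halt when a listed bound is less than $R$. Task 3) would solve task 1), because the capacity of a given finite channel can be computed to any accuracy.
\end{IEEEproof}

In particular, neither asymptotic capacity is given in general by an effectively constructed optimization of entropies over distributions on alphabets of computable size. A finite program over flows or cuts is excluded for the same reason.

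\subsection{Lossless Point-to-Point Networks}

If $\cR=[m]$, all links of $\net_K$ are lossless and point-to-point. The rank test of Theorem~\ref{the:mono} is then unavailable. However, the two bounds of Theorem~\ref{the:bounds} meet when $\Theta$ vanishes at the optimum, and this allows an exact comparison with a threshold.

A matroid on $[m]$ with rank function $\rho$ is \emph{almost multilinear} over $\F$ if, for every $\epsilon>0$, there are an integer $n\geq 1$ and subspaces $U_1,\ldots,U_m$ over $\F$ with $|r(S)-n\rho(S)|\le\epsilon n$ for all $S\subseteq[m]$.

\begin{theorem}\label{the:lossless}
From a matroid one can compute a network $\net$ of lossless point-to-point links and integers $\tau$ and $R$ with the following property. If the matroid is almost multilinear over $\F$, then $\Clo(\net,\tau)=\Cup(\net,\tau)=R$. Otherwise $\Cup(\net,\tau)<R$.
\end{theorem}
\begin{IEEEproof}
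For a configuration of size $n$, put $x_S=r(S)-n\rho(S)$ and $\Psi=\sum_{S\subseteq[m]}|x_S|$. The minimum of $\Psi$ is subadditive in $n$, so its ratio to $n$ converges to its infimum $\psi\ge0$. We have $\psi=0$ exactly when the matroid is almost multilinear. Indeed, shrinking the subspaces in the definition to dimension at most $n$ changes each rank by at most $m\epsilon n$.

For a basis $J$ of the matroid, $x_J\le0$. Let $\Delta_0=-\sum_Jx_J$, where the sum is over all bases. Any set $S$ contains an independent set $I$ of size $\rho(S)$, which extends to a basis $J$. Since $r(J)\le r(I)+n|J\setminus I|$, we have $x_S\ge x_I\ge x_J\ge-\Delta_0$. Hence $|x_S|\le x_S+2\Delta_0$, and
\[
\Delta\triangleq2^{m+1}\Delta_0+\sum_Sx_S
\quad\text{satisfies}\quad
\Psi\le\Delta\le(2^{m+1}+1)\Psi.
\]
Write $\Delta=\beta n-\Lambda$, where $\cP$ consists of $2^{m+1}$ copies of each basis and $\cQ$ consists of all subsets of $[m]$.

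Let $\rho_0=\rho([m])$. Then $|\omega^2-\rho_0^2n^2|\le2mn\Psi$. For a basis $J$ we have $\omega-r(J)=x_{[m]}-x_J\le\Psi$, so $\Theta\le|\cP|mn\Psi$. Take
\[
K=m(|\cP|+3),\qquad\net=\net_K,\qquad\tau=3K,\qquad R=\Gamma_K+K\beta-\rho_0^2.
\]
Theorem~\ref{the:bounds} gives
\[
R-\big(K(2^{m+1}+1)+2m\big)\psi\le\Clo(\net,\tau)\le\Cup(\net,\tau)\le R-m\psi,
\]
which proves both assertions.
\end{IEEEproof}

K\"uhne and Yashfe \cite{ky} proved that it is undecidable whether a given matroid is almost multilinear over a given field. By Theorem~\ref{the:lossless}, the question whether $\Cup(\net,\tau)\ge R$ is therefore undecidable even for lossless point-to-point networks, and so is the same question for $\Clo$.

\begin{example}
The Fano matroid is representable in characteristic two. In odd characteristic it violates a linear rank inequality \cite{bkl}, so it is not almost multilinear there. Theorem~\ref{the:lossless} thus gives a lossless unicast network whose asymptotic capacity over $\F_2$ is strictly larger than its asymptotic capacity over any finite field of odd order, both measured in field symbols.
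\end{example}

\subsection{Fixed Packet Length}

The difficulty does not arise only in the limit. We finally consider scale $n=1$ and a constant packet length.

\begin{theorem}\label{the:hard}
Fix $q$, $T\ge1$ and $\epsilon>0$. Unless $\mathrm{NP}=\mathrm{ZPP}$, no polynomial-time algorithm approximates $C(H_1,T)$ within a factor $(M+N)^{1-\epsilon}$ for all lossless networks with one layer of relays and links of rate $1$.
\end{theorem}
\begin{IEEEproof}
Take a bipartite graph with $M$ left vertices, $N$ right vertices and no isolated vertex. Make each right vertex a relay with a link to $t$. For each left vertex, give the source a link whose heads are the neighbors of that vertex. Let $\nu$ be the largest size of an induced matching. We show that
\begin{equation}\label{eq:match}
c_0\nu\le C(H_1,T)\le q^T(T+\log M)\,\nu,
\end{equation}
where $c_0>0$ depends only on $q$ and $T$.

For the lower bound, send zero on the links outside a maximum induced matching. The matched relays provide $\nu$ independent channels, each of which outputs a uniform scalar multiple of its input. Let $c_0$ be the capacity of one such channel.

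For the upper bound, note that the law of the output depends only on the tuple of subspaces held by the relays. Given an input, set its packets to zero one at a time for as long as this can be done without changing the tuple. Consider the remaining left vertices that carry a given nonzero vector. Each has a neighbor adjacent to none of the others, since its packet could otherwise be set to zero. These vertices and neighbors form an induced matching. Thus at most $q^T\nu$ nonzero packets remain, and there are at most $(Mq^T)^{q^T\nu}$ possible tuples. This proves \eqref{eq:match}.

Unless $\mathrm{NP}=\mathrm{ZPP}$, the number $\nu$ cannot be approximated in polynomial time within $(M+N)^{1-\epsilon'}$ for any $\epsilon'>0$ \cite{cln}. The two sides of \eqref{eq:match} differ by a factor $O(\log M)$, so the theorem follows.
\end{IEEEproof}

\section{Concluding Remarks}\label{sec:con}

The asymptotic capacity of random linear network coding is given by a minimum cut when the destination knows the transfer matrix, and is uncomputable when it does not. The closed formulas known for symmetric transfer matrices therefore have no computable extension to all networks. Exact answers to the capacity problem of \cite{yang} in this regime must be sought within restricted classes of networks.

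Several questions remain open. Our networks have $T<M$, and we do not know whether the asymptotic capacity becomes computable when $T$ is a large multiple of $M$. Theorem~\ref{the:main} uses lossy broadcast links, whereas for lossless point-to-point networks we proved undecidability only for exact comparison with a threshold. Our construction also leaves open whether some fixed multiplicative accuracy is attainable, and whether $\Clo=\Cup$ for every network.

\appendices

\section{Proof of the Claims in Theorem~\ref{the:bounds}}\label{app:claims}

Recall that $\omega\le k\le L$ and $T=3L$. We write $r=r(S)$. For $z\le L$, the function $w(T-z-w)$ is increasing on $0\le w\le L$. By Lemma~\ref{lem:basic}, if $Z$ is a fixed subspace of dimension $z\le L$ and $W$ is a random subspace of dimension at most $L$, then
\begin{equation}\label{eq:quot}
\ent(W+Z)\le2L^2-Lz+O(\log n).
\end{equation}
Let $\bW$ and $\bA$ denote the matrices of source packets that span $W$ and $A$.

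\begin{IEEEproof}[Proof of Claim~\ref{cl:mask}]
Let $w=d(W|\Omega)$. The $L$ vectors of $Y_u$ lie in $W+\Omega$, so \eqref{eq:quot} gives
\begin{align*}
\ent(Y_u|\Omega,\xi)&\le\ent(W+\Omega|\Omega)+L\E[w+\omega]\\
&\le2L^2+L\E[w]+O(\log n).
\end{align*}
Since $U_S\subseteq\Omega$, we have $d(W|U_S)\ge w$. Therefore
\[
\ent(Y_u|X,\xi)=L\E[\dim(W+U_S)]\ge L\E[w+r].
\]
Subtraction gives the upper bound.

For a standard input, write $Y_u=\bW\mathbf R+\mathbf Z$, where $\mathbf R$ is a uniform $L\times L$ matrix and the columns of $\mathbf Z$ are uniform in $U_S$. The matrix $\bW$ is uniform and independent of $(\mathbf R,\mathbf Z,X_0,\xi)$. By Lemma~\ref{lem:basic},
\[
\ent(Y_u|X_0,\xi)\ge\ent(\bW\mathbf R|\mathbf R)=T\E[\rank(\mathbf R)]\ge T(L-1).
\]
Also $\ent(Y_u|X_u,X_0,\xi)\le L(L+\E[r])$. Subtraction gives the lower bound.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Claim~\ref{cl:tag}]
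Let $a=\dim A\le k$ and $z=\dim(A\cap B)$. The subspace $B$ is spanned by $k$ independent uniform vectors of $A+U_S$, so its law given $(X,\xi)$ depends only on $(A,U_S)$. By data processing and Lemma~\ref{lem:basic},
\begin{align}
I(X;A,B|\Omega,\xi)&\le\ent(A)+\ent(U_S|\Omega)\nonumber\\
&\le\E[a(T-a)]+\E[r(\omega-r)]+O(\log n).\label{eq:t1}
\end{align}
Given $A$ and $B$, the subspace $W+(A\cap B)$ determines both $W+A$ and $W+B$. Hence \eqref{eq:quot} gives
\begin{equation}\label{eq:t2}
\ent(W+A,W+B|A,B)\le2L^2-L\E[z]+O(\log n).
\end{equation}
Since $B\subseteq A+U_S$, we have $z\ge\dim B-r$. Lemma~\ref{lem:basic} gives $\E[\dim B]\ge\E[a]-1$, so $\E[z]\ge\E[a-r]-1$. Adding \eqref{eq:t1} and \eqref{eq:t2}, we obtain
\[
I(X;Y_u|\Omega,\xi)\le2L^2+\E[a(2L-a)]+L\E[r]+\E[r(\omega-r)]+O(n).
\]
The upper bound follows because $a(2L-a)\le k(2L-k)$.

Now let the input be standard. The matrix $\bW$ is independent of $(\bA,B,X_0,\xi)$, so the chain rule gives
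\begin{equation}\label{eq:t3}
I(X_u;Y_u|X_0,\xi)\ge\ent(A)+I(\bW;W+A,W+B|\bA,B,X_0,\xi).
\end{equation}
The first term equals $\ent(\bA)-\ent(\bA|A)$, which is at least $kT-k^2$. The columns of $\bW$ lie in $(W+A)\cap(W+B)$, and the dimension formula gives
\[
\dim\big((W+A)\cap(W+B)\big)\le L+z+\dim\big(W\cap(A+B)\big).
\]
As $L+2k\le T$, the last dimension has expectation at most $1$ by Lemma~\ref{lem:basic}. The second term in \eqref{eq:t3} is therefore at least $LT-L(L+\E[z]+1)$.

It remains to bound $\E[z]$. The space $(B+A)/A$ is spanned by $k$ independent uniform vectors in $(U_S+A)/A$, which has dimension $r-\dim(A\cap U_S)\le k$. Parts 2) and 3) of Lemma~\ref{lem:basic} give $\E[d(B|A)]\ge\E[r]-2$. Since $z=\dim B-d(B|A)$, we get $\E[z]\le k-\E[r]+2$. The right side of \eqref{eq:t3} is thus at least
\[
k(3L-k)+2L^2-L(k-\E[r]+3)=F_u-3L,
\]
which proves the lower bound.
\end{IEEEproof}

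\section{Proof of Lemma~\ref{lem:test}}\label{app:test}

Let $\mathcal J$ be the set of all group elements that occur in the challenges. Call $\Pi\subseteq\mathcal J$ \emph{good} if a point $x$ with $\Stab(x)\cap\mathcal J=\Pi$ passes every challenge. The test has finitely many challenges, each with positive probability. So its sofic value is $1$ if and only if there are finite actions in which $\Stab(x)\cap\mathcal J$ is good for a fraction of points arbitrarily close to $1$.

Let $\mathcal W$ consist of the generators, their inverses, the empty word, and all suffixes of the reduced words in $\mathcal J$. A \emph{label} is a pair $\ell=(\Pi,c)$, where $\Pi$ is good and $c\in[2|\mathcal J|+1]$. Besides $0$, the system has a variable for each $w\in\mathcal W$, with the empty word as $1$. It also has a variable for each label $\ell=(\Pi,c)$ and for each pair $(w,\ell)$ with $w\in\mathcal J\setminus\Pi$. Denote the assigned maps by $f_w$, $g_\ell$ and $h_{w,\ell}$. The only cover is the set of all labels. The triples express the following equations:
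\begin{align}
f_{a^{-1}}\circ f_a&=f_1&&\text{for each generator }a,\label{s:inv}\\
f_a\circ f_w&=f_{aw}&&\text{for each reduced word }aw\in\mathcal W\text{ with first letter }a,\label{s:word}\\
g_\ell\circ g_\ell&=g_\ell&&\text{for each label }\ell,\label{s:idem}\\
f_w\circ g_\ell&=g_\ell&&\text{for }\ell=(\Pi,c)\text{ and }w\in\Pi,\label{s:fix}\\
f_w\circ g_\ell=h_{w,\ell},\quad g_\ell\circ h_{w,\ell}&=f_0&&\text{for }\ell=(\Pi,c)\text{ and }w\in\mathcal J\setminus\Pi.\label{s:move}
\end{align}

Suppose first that an action $\sigma$ on $[n]$ is given. Join $x$ to $\sigma_w(x)$ whenever $w\in\mathcal J$ and $\sigma_w(x)\ne x$. The resulting graph has maximum degree at most $2|\mathcal J|$, so it has a proper coloring with $2|\mathcal J|+1$ colors. If $\Stab(x)\cap\mathcal J$ is good, label $x$ with this set and its color. Let $f_w=\sigma_w$, let $g_\ell$ be the identity on the points with label $\ell$, let $h_{w,\ell}=f_w\circ g_\ell$, and let $f_0$ be the empty map. Equations \eqref{s:inv}--\eqref{s:fix} hold by construction. Equation \eqref{s:move} holds because a point moved by $\sigma_w$ is sent to a different color. Only the unlabeled points are unsatisfied. Hence sofic value $1$ implies asymptotic solvability.

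Conversely, take a sequence of assignments in which the fraction of unsatisfied points tends to zero. Below, ``almost all'' means all but a vanishing fraction. By \eqref{s:inv}, the map $f_a$ of each generator is defined at almost all points. Extend it to a permutation $\sigma_a$. These permutations define an action $\sigma$ of the free group. Equations \eqref{s:inv} and \eqref{s:word} give $f_w\approx\sigma_w$ for every $w\in\mathcal W$, by induction on the length of $w$.

By the cover condition, almost all points $x$ have the form $g_\ell(y)$ for some label $\ell=(\Pi,c)$ and some satisfied point $y$. Equation \eqref{s:idem} at $y$ gives $g_\ell(x)=x$. For almost all such $x$, equation \eqref{s:fix} gives $\sigma_w(x)=x$ for every $w\in\Pi$. For almost all such $x$, equation \eqref{s:move} shows that $g_\ell(\sigma_w(x))$ is undefined for every $w\in\mathcal J\setminus\Pi$, so $\sigma_w(x)\ne x$. Thus $\Stab(x)\cap\mathcal J$ is good for almost all points, and the sofic value is $1$.

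\end{document}
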